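\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\es}{\varnothing}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\sS}{\mathbf S}
\newcommand{\jumps}{\mathfrak J}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\begin{frontmatter}
\title{Compact subspaces of power homogeneous ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipin and Reznichenko showed that compact subspaces of homogeneous generalized ordered (GO) spaces have character at most $\om_1$. We prove this for power homogeneous GO spaces and determine exactly which compact spaces occur. A first countable compact linearly ordered topological space (LOTS) occurs if and only if it embeds in each of its nondegenerate subcontinua. Any other compact LOTS occurs if and only if it has character $\om_1$, no point has cofinality $\om_1$ on both sides, and the points with cofinality $\om$ on both sides form a scattered $\sigma$-discrete set. Each of these compacta embeds in a $\sigma$-compact homogeneous LOTS and in a countably compact homogeneous LOTS. We also list all power homogeneous compact LOTS, and we show that every monotonically normal space is a retract of a homogeneous monotonically normal space. This answers three questions of Lipin and Reznichenko.
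\end{abstract}
\end{frontmatter}

\section{Introduction}

A space $X$ is \emph{homogeneous} if its homeomorphism group acts transitively on it, and \emph{power homogeneous} if $X^\tau$ is homogeneous for some cardinal $\tau\ge1$. The second class is much larger. It contains $[0,1]$ \cite{Keller} and all first countable zero-dimensional spaces \cite{DowPearl}. Bell \cite{Bell} proved that a power homogeneous compact linearly ordered topological space (LOTS) is first countable. Arhangel'skii \cite{Arh05} weakened compactness to pointwise countable type.

Without such an assumption, compact subspaces of uncountable character do appear. Lipin and Reznichenko \cite[Theorem 4.1]{LR} proved that a compact subspace $K$ of a homogeneous generalized ordered (GO) space $X$ has $\chi(K)\le\om_1$ and $|K|\le2^{\om_1}$, and that $\chi(K)>\om$ forces $\chi(X)=\om_1$ and $\pi\chi(X)=\om$. They gave an example attaining both bounds. They also noted that the lexicographic power $\mathbf 2^{\om_1}$ satisfies the bounds but lies in no homogeneous GO space \cite[Proposition 6.8]{LR}.

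We first show that their theorem holds in full for power homogeneous GO spaces (Theorem \ref{t:bound}), which answers \cite[Question 4]{LR}. We then replace the bounds by a necessary and sufficient condition. Call the pair of one-sided characters of a point its \emph{type}. Our main result (Theorem \ref{t:main}) says that a compact space $K$ embeds in a power homogeneous GO space if and only if $K$ is a LOTS and one of the following holds:
\begin{enumerate}
\item[(A)] $K$ is first countable and embeds in each of its nondegenerate subcontinua;
\item[(B)] $\chi(K)=\om_1$, no point has type $(\om_1,\om_1)$, and the points of type $(\om,\om)$ form a scattered $\sigma$-discrete subspace.
\end{enumerate}
These conditions can be tested in any order that generates the topology. When one of them holds, the ambient space can be chosen to be a homogeneous LOTS, and either $\sigma$-compact or countably compact as desired. The countably compact case answers \cite[Question 1]{LR}.

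The proof also sharpens Bell's theorem. A compact LOTS is power homogeneous if and only if it is first countable and zero-dimensional, or is a finite topological sum of copies of $[0,1]$ (Corollary \ref{c:compact}).

For monotonically normal spaces there is no restriction at all: each of them is a retract of a homogeneous monotonically normal space (Theorem \ref{t:mn}). So the answer to \cite[Question 5]{LR} is negative.

Section \ref{s:defs} fixes notation. Sections \ref{s:inv} and \ref{s:conn} study the types of points and the connected subsets of a power homogeneous GO space. Section \ref{s:orders} compares different orders on one compact space, and Section \ref{s:ext} constructs the homogeneous extensions. These results are combined in Section \ref{s:main}. Section \ref{s:mn} treats monotonically normal spaces, and Section \ref{s:ex} gives examples and questions.

\section{Terminology and definitions}\label{s:defs}

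All spaces are Hausdorff. Our notation is close to that of \cite{LR}.

\subsection{Linearly ordered sets and spaces}

We write $\cong$ for order isomorphism, $X+Y$ for the ordered sum, and $\rev X$ for $X$ with its order reversed. Products $X\times Y$ of ordered sets are ordered lexicographically, so $\om\times Y=Y+Y+\cdots$. Powers $X^\tau$ of spaces carry the product topology; the only lexicographic power used is $\mathbf 2^{\om_1}$. A \emph{jump} $\langle a,b\rangle$ is a pair $a<b$ with no point in between, and $\jumps(X)$ is the set of jumps of $X$.

A LOTS is \emph{order-homogeneous} if its increasing bijections act transitively on it, and \emph{$\pm$-order-homogeneous} if its monotone bijections do. A linear order on a space is \emph{compatible} if it generates the topology. A GO space is a subspace of a LOTS, taken with the inherited order.

Let $x$ be a point of a GO space $X$. Put $l(x,X)=1$ if $x$ is not in the closure of $(-\infty,x)$. Otherwise let $l(x,X)$ be the cofinality of $(-\infty,x)$. In both cases this is the character of $x$ in $(-\infty,x]$. Define $r(x,X)$ symmetrically. The pair $(l(x,X),r(x,X))$ is the \emph{type} of $x$, and
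\[
\spec(x,X)=\{l(x,X),r(x,X)\}\setminus\{1\}
\]
is its \emph{spectrum}. We omit $X$ when it is clear. For a non-isolated point, $\chi(x,X)=\max\spec(x)$ and $\pi\chi(x,X)=\min\spec(x)$ \cite[Propositions 3.3 and 3.5]{LR}. If $x\in Y\subset X$, then $l(x,Y)\in\{1,l(x,X)\}$, and similarly for $r$.

\subsection{Topological spaces}

A \emph{continuum} is a compact connected space. A set is \emph{nondegenerate} if it has more than one point. A space is \emph{scattered} if each of its nonempty subspaces has an isolated point. It is \emph{$\sigma$-discrete} if it is a countable union of discrete subspaces, which need not be closed. A point is a \emph{$P$-point} if every countable intersection of its neighbourhoods is a neighbourhood of it. In a GO space this means that $\om\notin\spec(x)$.

We use the following standard facts freely. The inherited order on a compact or connected subset of a GO space is compatible, and connected subsets are convex. A separable nondegenerate ordered continuum is homeomorphic to $[0,1]$. A compact LOTS with no nondegenerate subcontinuum is zero-dimensional; its clopen intervals then form a base, and every interval $[a,b]$ with $a<b$ contains a jump. We also need two known results.

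\begin{proposition}[{\cite[Corollary 3.1 and Proposition 3.3]{LR}}]\label{p:wob}
Every nonempty open interval of an ordered continuum contains a point of type $(\ka,\ka)$ for some infinite $\ka$.
\end{proposition}

\begin{proposition}[Treybig \cite{Treybig}]\label{p:treybig}
In a homogeneous connected LOTS without endpoints, any two nondegenerate closed intervals are homeomorphic.
\end{proposition}

\section{Cardinal invariants of power homogeneous GO spaces}\label{s:inv}

For $p\in X$, let $\bar p$ denote the constant point of $X^\tau$ with value $p$. The second part of the next proof is related to the twister arguments of \cite{Arh05}.

\begin{proposition}\label{p:transfer}
Let $X$ be a power homogeneous GO space, and let $p,q\in X$.
\begin{enumerate}
\item Every uncountable $\ka\in\spec(q)$ belongs to $\spec(p)$.
\item If $\spec(q)=\{\om,\ka\}$ with $\ka>\om$, then $\om\in\spec(p)$.
\end{enumerate}
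\end{proposition}

\begin{proof}
Take a homeomorphism $h$ of a power $X^\tau$ with $h(\bar p)=\bar q$. Define $f:X^\tau\to X$ by $f(z)=h(z)(0)$, and $s:X\to X^\tau$ by $s(x)=h^{-1}(x,q,q,\dots)$. Both maps are continuous, $f$ is open, $f\circ s$ is the identity, and $s(q)=\bar p$.

(1) We may assume that $l(q)=\ka$. Let $(q_\al)_{\al<\ka}$ increase strictly to $q$. For each $\al$ choose a finite $F_\al\subset\tau$ and an open neighbourhood $V_\al$ of $p$ such that $f>q_\al$ on
\[
U_\al=V_\al^{F_\al}\times X^{\tau\setminus F_\al}.
\]
Suppose that $\ka\notin\spec(p)$. Then $\ka$ many of the sets $V_\al$ contain a common open neighbourhood $V$ of $p$. To see this, treat the two sides of $p$ in turn. On a side of character less than $\ka$, use the pigeonhole principle and the regularity of $\ka$. On a side of character greater than $\ka$, any $\ka$ one-sided neighbourhoods contain a common one.

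By the $\Delta$-system lemma we may therefore assume that $V\subset V_\al$ for all $\al$, and that the $F_\al$ form a $\Delta$-system with root $F$. Let $z\in U=V^F\times X^{\tau\setminus F}$. Each basic neighbourhood of $z$ meets all but finitely many $U_\al$. Hence $f(z)\ge q_\beta$ for every $\beta<\ka$, that is, $f(z)\ge q$. Thus $f(U)$ is a neighbourhood of $q$ contained in $[q,+\infty)$. This contradicts $l(q)=\ka$.

(2) We may assume that $q$ has type $(\om,\ka)$. Suppose that $p$ is a $P$-point. Let $(q_n)_{n<\om}$ increase strictly to $q$, and put $z_n=s(q_n)$. Then $z_n\to\bar p$. So for each $i<\tau$ we have $z_n(i)=p$ for all but finitely many $n$. Define continuous maps $T_n:X^\tau\to X^\tau$ by
\[
T_n(w)(i)=\begin{cases}w(i),& z_n(i)=p,\\ z_n(i),& z_n(i)\ne p.\end{cases}
\]
Then $T_n(\bar p)=z_n$, and $T_n(w)\to w$ for every $w$. Each set $\{x\in X: fT_ns(x)<q\}$ is an open neighbourhood of $q$. Since $r(q)>\om$, some $x>q$ belongs to all these sets. But then $x=fs(x)=\lim_n fT_ns(x)\le q$, a contradiction.
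\end{proof}

\begin{theorem}\label{t:spec}
If a power homogeneous GO space is not first countable, then all its points have the same spectrum.
\end{theorem}

\begin{proof}
By Proposition \ref{p:transfer}(1), the uncountable part of $\spec(x)$ does not depend on $x$. By hypothesis it is nonempty. By Proposition \ref{p:transfer}(2), if $\om$ belongs to one spectrum, then it belongs to all of them.
\end{proof}

\begin{theorem}\label{t:bound}
Let $K$ be a compact subspace of a power homogeneous GO space $X$. Then
\begin{enumerate}
\item $\chi(K)\le\om_1$ and $|K|\le2^{\om_1}$;
\item if $\chi(K)>\om$, then every point of $X$ has type $(\om,\om_1)$ or $(\om_1,\om)$; in particular, $\chi(X)=\om_1$ and $\pi\chi(X)=\om$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\chi(K)>\om$, then $K$ contains a strictly monotone sequence of length $\om_1$. This sequence and its first $\om$ terms both have limits in $K$. So $\om_1$ and $\om$ each belong to the spectrum of some point of $X$. By Theorem \ref{t:spec}, every spectrum equals $\{\om,\om_1\}$. This proves (2) and the bound on $\chi(K)$. The bound on $|K|$ follows from Arhangel'skii's inequality $|K|\le2^{\chi(K)}$.
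\end{proof}

\begin{cor}\label{c:fc}
A power homogeneous GO space that contains a nondegenerate continuum is first countable.
\end{cor}

\begin{proof}
By Proposition \ref{p:wob}, some point of the continuum has a one-element spectrum in the whole space. The supremum of a strictly increasing $\om$-sequence in the continuum has $\om$ in its spectrum. If the space were not first countable, Theorem \ref{t:spec} would make every spectrum equal to $\{\om\}$, which is absurd.
\end{proof}

\section{Connected subsets of power homogeneous GO spaces}\label{s:conn}

The first argument is in the spirit of the cell structure method of Motorov and Arhangel'skii \cite{Arh85}.

\begin{proposition}\label{p:open}
Let $X$ be a power homogeneous GO space. If some component of $X$ is nondegenerate, then all components are nondegenerate and open. The same holds for path components.
\end{proposition}

\begin{proof}
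Write $[z]$ for the component, respectively the path component, of $z$. In a homogeneous power $X^\tau$ we have $[z]=\prod_i[z(i)]$. Call $z\in X^\tau$ \emph{stable} if, for every open $O$ meeting $[z]$, the set $\{w:[w]\cap O\ne\es\}$ is a neighbourhood of $z$.

A nondegenerate connected subset of $X$ has nonempty interior, so there is a point $p\in\Int[p]$ with $[p]$ nondegenerate. If a basic open set with finite support $F$ meets $[\bar p]$, then it meets $[w]$ for all $w\in[p]^F\times X^{\tau\setminus F}$. Thus $\bar p$ is stable.

Let $q\in X$. By homogeneity, $\bar q$ is stable and $[q]$ is nondegenerate. Taking $O=\{w:w(0)\in\Int[q]\}$, we see that $\{w:w(0)\in[q]\}$ is a neighbourhood of $\bar q$. Hence $q\in\Int[q]$.
\end{proof}

Eda and Kamijo, and Ishiu, proved that continuous injections between finite products of nowhere separable connected LOTS, with equally many factors, act coordinatewise; see \cite{Ishiu}. We need a statement of this kind for homeomorphisms of arbitrary powers. As in \cite{Ishiu}, we use the intervals left empty by a countable elementary submodel.

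\begin{proposition}\label{p:rigid}
Let $C$ and $D$ be nondegenerate connected first countable LOTS in which no nondegenerate interval is separable. Let $h:C^\tau\to D^\tau$ be a homeomorphism, and let $i<\tau$. Then there are $j<\tau$ and a homeomorphism $\varphi:C\to D$ such that $h(z)(j)=\varphi(z(i))$ for all $z\in C^\tau$.
\end{proposition}

\begin{proof}
Take a countable elementary submodel $\cM$ of a sufficiently large fragment of the universe, containing the ordered sets $C,D$ and $\tau,h,i$. Put
\[
T=\tau\cap\cM,\qquad F=\overline{C\cap\cM},\qquad G=\overline{D\cap\cM}.
\]
Call two distinct points of $F$ \emph{twins} if no point of $F$ lies strictly between them.

By first countability and elementarity, a point of $C\cap\cM$ is a limit of $C\cap\cM$ from each side on which $C$ has points. So such a point has no twin, and $F$ has no isolated points. It follows that every point has at most one twin.

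The points having a twin are dense in $F$. Indeed, if $u<v$ are in $F$, then $[u,v]$ is not separable, so there is $t\in[u,v]\setminus F$. The nearest points of $F$ on the two sides of $t$ are twins.

The same definitions and remarks apply to $G$. In $F^T$ and in $G^T$, write $x\approx y$ if $x(k)$ and $y(k)$ are equal or twins for every $k\in T$. This is a closed equivalence relation.

\begin{claim}
There is a homeomorphism $g:F^T\to G^T$ such that $g(z|T)=h(z)|T$ whenever $z|T\in F^T$.
\end{claim}

Let $z\in C^\tau\cap\cM$ and $j\in T$. The set $\{w:h(w)(j)=h(z)(j)\}$ is a $G_\delta$-set, so it contains all points that agree with $z$ on some countable set of coordinates. By elementarity this set of coordinates can be taken in $\cM$, and hence inside $T$. Therefore $w|T=z|T$ implies $h(w)|T=h(z)|T\in G^T$.

The restrictions $z|T$ with $z\in\cM$ are dense in $F^T$. By continuity, whenever $w|T\in F^T$, the point $h(w)|T$ lies in $G^T$ and depends only on $w|T$. This defines a continuous map $g$. The same argument for $h^{-1}$ gives its inverse.

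\begin{claim}
The maps $g$ and $g^{-1}$ preserve $\approx$.
\end{claim}

Let $z\in C^\tau\cap\cM$ and $k,j\in T$. For $t\in C$, let $\psi(t)$ be the $j$-th coordinate of the image under $h$ of the point obtained from $z$ by changing $z(k)$ to $t$. Then $\psi\in\cM$. Let $a<b$ be twins in $F$, and suppose that $\psi(a)$ and $\psi(b)$ are neither equal nor twins. Then two points $c<d$ of $D\cap\cM$ lie strictly between them.

Choose $a_0<a$ and $b_0>b$ in $C\cap\cM$. By compactness and connectedness, there are points $a_0=t_0<\dots<t_n=b_0$ such that on each $[t_m,t_{m+1}]$ either $\psi<d$ throughout or $\psi>c$ throughout. By elementarity we may take all $t_m$ in $\cM$. Then $a$ and $b$ lie in one of these intervals, a contradiction.

By density, $g(x)\approx g(y)$ whenever $x\approx y$ and the two points differ in just one coordinate. Transitivity extends this to finitely many coordinates, and closedness extends it to all $x\approx y$. The argument for $g^{-1}$ is the same.

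\medskip
Call $\{x,y\}$ an \emph{edge} if $x\approx y$ and $x,y$ differ in exactly one coordinate. If all their other coordinates are in $\cM$, then $\{x,y\}$ is a whole $\approx$-class. Its image is then a two-element class, and hence an edge. Differing in at most one coordinate is a closed condition. So, by density, $g$ maps all edges to edges. The same holds for $g^{-1}$.

\begin{claim}
If $a\in F$ has a twin, then there are $j\in T$ and $c\in G$ such that $g$ maps $\{x:x(i)=a\}$ onto $\{w:w(j)=c\}$.
\end{claim}

Let $b$ be the twin of $a$. For $y\in F^{T\setminus\{i\}}$ put $\Lambda(y)=(j,c,d)$, where $j$ is the coordinate in which $g(a,y)$ and $g(b,y)$ differ, and $c,d$ are their respective values there.

The function $\Lambda$ is locally constant. Indeed, suppose that $c<d$. For $y'$ near $y$ we have $g(a,y')(j)\le c$ and $g(b,y')(j)\ge d$. These two values are twins, so they equal $c$ and $d$.

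If $\{y,y'\}$ is an edge, then $g(a,y),g(b,y),g(b,y'),g(a,y')$ form a cycle of four edges. Each $\approx$-class is a cube $\{0,1\}^B$, and opposite edges of a $4$-cycle in a cube change the same coordinate. Hence $\Lambda(y)=\Lambda(y')$.

A locally constant function on $F$ that agrees on twins is constant. Indeed, it extends to a locally constant function on the convex hull of $F$, which is connected. So $\Lambda$ is unaffected by changing finitely many coordinates, and by density it is constant.

Thus $g$ maps $\{x:x(i)=a\}$ into $\{w:w(j)=c\}$. The same argument for $g^{-1}$, the coordinate $j$ and the twins $c,d$ gives the reverse inclusion.

\medskip
For different points $a$, the sets $\{x:x(i)=a\}$ are disjoint, and so are their images. Hence $j$ does not depend on $a$. Since the points with twins are dense in $F$, the value $g(x)(j)$ depends only on $x(i)$, for all $x\in F^T$. Symmetrically, $g^{-1}(w)(i)$ depends only on $w(j)$. In particular,
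\[
z(i)=z'(i)\iff h(z)(j)=h(z')(j)
\]
for all $z,z'\in C^\tau\cap\cM$. By elementarity this holds for all $z,z'\in C^\tau$. It defines a bijection $\varphi:C\to D$, and $\varphi$ and $\varphi^{-1}$ are continuous because $h$ and $h^{-1}$ are.
\end{proof}

\begin{theorem}\label{t:conn}
Let $X$ be a power homogeneous GO space containing a nondegenerate continuum $I$. Then
\begin{enumerate}
\item the components of $X$ are nondegenerate and open;
\item either all components are path connected, or $X$ is homogeneous and its components have no endpoints;
\item every compact subspace of $X$ embeds in $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) is Proposition \ref{p:open}. It implies that a compact set $K\subset X$ is covered by finitely many disjoint nondegenerate closed intervals, each inside a component. For (3) it thus suffices to show that all nondegenerate continua in $X$ are homeomorphic, since we can then map these intervals onto disjoint subintervals of $I$.

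Suppose that $X$ contains a copy of $[0,1]$. By Proposition \ref{p:open} the path components are open, so they coincide with the components. Every continuum in $X$ then lies in the image of a path. So it is metrizable, and it is a point or a copy of $[0,1]$.

Suppose that $X$ contains no copy of $[0,1]$. By Corollary \ref{c:fc}, its components satisfy the hypotheses of Proposition \ref{p:rigid}. Let $p,q\in X$ have components $C,D$. A homeomorphism of $X^\tau$ taking $\bar p$ to $\bar q$ maps $C^\tau$ onto $D^\tau$. So it yields a homeomorphism $C\to D$ taking $p$ to $q$. Thus the components are homogeneous and pairwise homeomorphic, and $X$ is homogeneous by (1). A component has no endpoints, because an endpoint does not disconnect it while the other points do. Proposition \ref{p:treybig} completes the proof.
\end{proof}

\begin{cor}\label{c:compact}
A compact LOTS is power homogeneous if and only if it is first countable and zero-dimensional, or is a finite topological sum of copies of $[0,1]$.
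\end{cor}

\begin{proof}
A power homogeneous compact LOTS is first countable \cite{Bell}. If it is not zero-dimensional, then Theorem \ref{t:conn} shows that it has finitely many components, each homeomorphic to $[0,1]$.

Conversely, the $\om$-th power of a first countable zero-dimensional space is homogeneous \cite{DowPearl}. The $\om$-th power of a sum of $n$ copies of $[0,1]$ is $n^\om\times[0,1]^\om$, which is homogeneous by \cite{Keller}.
\end{proof}

\section{Compatible orders on a compact space}\label{s:orders}

An embedding need not respect the given order of a compact LOTS, so we must see how types depend on the order. For a compatible order $<$ on a compact space $K$, let $A(K,<)$ be the set of points of type $(\om,\om)$.

\begin{proposition}\label{p:omega1}
Let $<$ and $\prec$ be compatible orders on a compact space $K$. A point of type $(\om_1,\om_1)$ for $<$ has this type for $\prec$.
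\end{proposition}

\begin{proof}
Such a point $x$ is a $P$-point of character $\om_1$. If the assertion fails, we may assume that its $\prec$-type is $(\om_1,1)$. Then $\{y:y<x\}$ and $\{y:y>x\}$ both contain points cofinal in $\{y:y\prec x\}$. Take a strictly $\prec$-increasing $\om$-sequence below $x$ that alternates between these two sets. Its limit differs from $x$, yet it is both $\le x$ and $\ge x$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:nec}
Let $<$ and $\prec$ be compatible orders on a compact space $K$. If $A(K,\prec)=\es$, then $A(K,<)$ is scattered and $\sigma$-discrete.
\end{proposition}

\begin{proof}
Every point of $A(K,<)$ has $\prec$-type $(\om,1)$ or $(1,\om)$. Both properties are preserved by finite unions. So by symmetry it suffices to consider the set $B$ of points of $A(K,<)$ whose $\prec$-type is $(\om,1)$. For $x\in B$, the set $\{y:y\preceq x\}$ is open.

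\emph{$B$ is scattered.} Suppose that a nonempty $B'\subset B$ has no isolated points. Put $W_0=K$ and take $x_0\in B'$. Given an open set $W_n$ and $x_n\in B'\cap W_n$, choose $u_n,v_n\in W_n$ with $u_n<x_n<v_n$ and $u_n,v_n\prec x_n$. Put
\[
W_{n+1}=\{y\in W_n: u_n\prec y,\ v_n\prec y,\ y\prec x_n\}.
\]
Since $W_{n+1}\cup\{x_n\}$ is a neighbourhood of $x_n$, we can choose $x_{n+1}\in B'\cap W_{n+1}$.

The sequences $(u_n)$ and $(v_n)$ are strictly $\prec$-increasing and interlaced, so they have a common limit $z$. Since $u_n<x_n<v_n$, also $x_n\to z$. But $(x_n)$ is strictly $\prec$-decreasing. Hence $z\in A(K,\prec)$, a contradiction.

\emph{$B$ is $\sigma$-discrete.} Call an indexed family of two-point subsets of $K$ \emph{null} if, for any two disjoint closed sets, only finitely many members meet both. This notion does not refer to an order.

A family is null if, in some compatible order, any two of the closed intervals spanned by its members share at most one point. Indeed, infinitely many such intervals include a monotone sequence of intervals, and the endpoints of these converge to a single point.

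\begin{claim}\label{f:null}
Let $\lhd$ be a compatible order, and let $(\{x,y_x\})_{x\in E}$ be a null family with $x\lhd y_x$ for all $x\in E$. Then $E=\bigcup_nE_n$, where no point of $E_n$ is a limit of $E_n$ from the $\lhd$-right.
\end{claim}

Here intervals refer to $\lhd$. Let $n(x)$ be the number of $x'\in E$ with $[x,y_x]\subset[x',y_{x'}]$. It is finite because the family is null. Put $E_n=\{x:n(x)=n\}$.

Suppose that $x\in E_n$ is a limit of $E_n$ from the right, and take $t\in(x,y_x)$. All but finitely many of the infinitely many $x'\in E_n\cap(x,t)$ satisfy $y_{x'}\lhd y_x$, again because the family is null. For these, $[x',y_{x'}]\subsetneq[x,y_x]$, and so $n(x')>n(x)$. This contradiction proves the Fact.

\medskip
Remove the $\prec$-maximum of $K$ from $B$, if it belongs to $B$. Every remaining $x\in B$ has an immediate $\prec$-successor $x^+$, and the pairs $\{x,x^+\}$ form a null family. Split $B$ according to whether $x<x^+$ or $x>x^+$, and apply Fact \ref{f:null} to $<$ and to its reverse. By symmetry, it remains to consider a set $E\subset B$ none of whose points is a limit of $E$ from the $<$-right.

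Each $x\in E$ is a limit of $K$ from the $<$-right. So we can choose $y_x>x$ close enough to $x$ that $y_x\prec x$ and the $<$-interval $(x,y_x]$ misses $E$. The $<$-intervals $[x,y_x]$ are pairwise disjoint, so the pairs $\{x,y_x\}$ form a null family.

By Fact \ref{f:null} for the reverse of $\prec$, we have $E=\bigcup_nE_n$, where no point of $E_n$ is a limit of $E_n$ from the $\prec$-left. No point of $B$ is a limit from the $\prec$-right. Thus every $E_n$ is discrete.
\end{proof}

\begin{proposition}\label{p:suf}
Let $(K,<)$ be a zero-dimensional compact LOTS such that $A=A(K,<)$ is scattered and $\sigma$-discrete. Then there is a compatible order in which the points of $A$ have type $(\om,1)$ and all other points keep their types.
\end{proposition}

\begin{proof}
We use induction on the Cantor--Bendixson height of $A$; the case $A=\es$ is trivial. Passing to a clopen interval does not change types or ranks.

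First suppose that some $x\in A$ has larger rank than all other points of $A$. Write
\[
K=L_0+L_1+\dots+\{x\}+\dots+R_1+R_0,
\]
where the $L_n$ and $R_n$ are nonempty clopen intervals. The induction hypothesis applies to each of them. Reorder them accordingly, and arrange them as $L_0+R_0+L_1+R_1+\dots+\{x\}$. The new open rays are open in the compact space $K$, so the new order is compatible. The types are as required.

In general, write $A$ as a disjoint union of discrete sets $A_n$, $n<\om$. For $x\in A_n$ choose a clopen interval $U_x\ni x$ such that $U_x\cap A_n=\{x\}$ and all other points of $U_x\cap A$ have smaller rank than $x$. By convexity, a point of $K$ lies in $U_x$ for at most two $x\in A_n$. So the family $\mathcal U=\{U_x:x\in A\}$ is point-countable.

Start with any member of $\mathcal U$, and repeatedly adjoin all members that contain an endpoint of a member already chosen. This produces a countable subfamily; let $W$ be its union. A member of $\mathcal U$ that meets a chosen interval either lies inside it or contains one of its endpoints. So $W$ contains every member of $\mathcal U$ that it meets. Consequently, two sets $W$ obtained in this way are equal or disjoint.

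Enumerate the chosen intervals in $W$, and subtract from each its predecessors. This splits $W$ into disjoint clopen intervals. Altogether we obtain a disjoint family $\mathcal V$ of clopen intervals that covers $A$ and refines $\mathcal U$.

Each $V\in\mathcal V$ falls under the first case or under the induction hypothesis. Reorder every $V$ internally, leaving it in its place. Again all new open rays are open in $K$, so the order is compatible. A point outside $\bigcup\mathcal V$ keeps its two rays, and hence its type.
\end{proof}

\section{Homogeneous extensions of compact LOTS}\label{s:ext}

\subsection{Self-similar orders}

Call a linearly ordered set $H$ \emph{self-similar} if $|H|\ge2$ and every interval $(a,b)$ with $a<b$ contains a convex set isomorphic to $H$. The next proof uses the classical absorption argument of Lindenbaum; see \cite{Rosenstein}.

\begin{proposition}\label{p:absorb}
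Let $H$ be self-similar.
\begin{enumerate}
\item If a convex set $J\subset H$ has an initial segment and a final segment isomorphic to $H$, then $J\cong H$.
\item All convex subsets of $H$ with cofinality and coinitiality $\om$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
If $H\cong A+H+B$, then iteration shows that $H$ has an initial segment isomorphic to $\om\times A$. Hence $H\cong A+H$. Symmetrically, $H\cong H+B$.

(1) Write $H=A+J+B$ and $J\cong H+C\cong C'+H$. From $H\cong A+H+C+B$ we get
\[
H\cong H+C+B\cong J+B\cong C'+H+B.
\]
Therefore $H\cong C'+H\cong J$.

(2) There are two disjoint convex copies of $H$ in $H$. By (1), $H\cong H+E+H$, where $E$ is the set between them. Let $J$ be convex, with cofinality and coinitiality $\om$. Choose disjoint convex copies $H_n\subset J$ of $H$, for $n\in\Z$, increasing with $n$ and unbounded in $J$ in both directions. Write $H_n=H_n'+E_n+H_n''$ with $H_n'\cong H_n''\cong H$ and $E_n\cong E$. By (1), the convex hull of $H_n''\cup H_{n+1}'$ is isomorphic to $H$. Thus $J\cong\Z\times(E+H)$.
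\end{proof}

\begin{proposition}\label{p:cont}
Let $I$ be a nondegenerate first countable ordered continuum that embeds in each of its nondegenerate subcontinua. Then $I$ embeds in a $\sigma$-compact order-homogeneous LOTS and in a countably compact order-homogeneous LOTS.
\end{proposition}

\begin{proof}
An embedding of $I=[a,b]$ into a subinterval is monotone and has convex image. Composing it with itself, we may assume that it is increasing. So $I$ is self-similar. By Proposition \ref{p:absorb}(2), all intervals $(c,d)$ with $a\le c<d\le b$ are isomorphic. Hence $(a,b)$ is order-homogeneous. It is also $\sigma$-compact and contains a copy of $I$.

Next, $[a,b)\cong2\times[a,b)\cong\om\times[a,b)$. By induction, $\al\times[a,b)\cong[a,b)$ for $0<\al<\om_1$, and symmetrically for $(a,b]$. Therefore every countable subset of
\[
\bigl((\rev\om_1)\times(a,b]\bigr)+(a,b)+\bigl(\om_1\times[a,b)\bigr)
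\]
lies in the interior of a closed interval isomorphic to $I$. This LOTS is thus countably compact and order-homogeneous.
\end{proof}

\subsection{The zero-dimensional case}

Call a compact LOTS $M$ \emph{suitable} if it is nondegenerate and zero-dimensional, has an order reversing involution $\rho$, and satisfies one of the following conditions:
\begin{enumerate}
\item[(I)] $M$ is first countable;
\item[(II)] for every $x\in M$, one of $l(x),r(x)$ is $\om_1$ and the other is $1$ or $\om$.
\end{enumerate}
Let $\sS$ be obtained from $\mathbf 2^{\om_1}$ by doubling every point of type $(\om_1,\om_1)$. It is a compact LOTS satisfying (II) \cite[Section 9]{LR}.

\begin{proposition}\label{p:suitable}
Let $K$ be a nonempty zero-dimensional compact LOTS. Suppose that $K$ is first countable, or that $\chi(K)=\om_1$ and $K$ has no points of type $(\om,\om)$ or $(\om_1,\om_1)$. Then $K$ embeds in a suitable LOTS.
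\end{proposition}

\begin{proof}
In the first case, take $K+\rev K$.

In the second case, replace every point $x$ of countable character by a copy of $\sS$. Identify $x$ with the minimum of this copy if $r(x)=1$. Otherwise $l(x)=1$, and we identify $x$ with the maximum. The resulting ordered sum $K'$ is compact, and $K$ is closed in it. So $K$ keeps its topology.

The minimum of the copy at $x$ has type $(l(x,K),\om_1)$, and its maximum has type $(\om_1,r(x,K))$. All other points keep the types they had in $K$ or in $\sS$. Thus $K'$ satisfies (II), and it is zero-dimensional by Proposition \ref{p:wob}. Take $K'+\rev K'$.
\end{proof}

Fix a suitable $M$ and an ordinal $\theta\in\{\om,\om_1\}$. We fill the jumps of $M$ repeatedly, an idea taken from \cite[Section 8]{LR}, and we continue for $\theta$ steps. The extension theorem of \cite{LR} requires the initial space to have many automorphisms. Here these will come from Proposition \ref{p:absorb} instead.

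Let $N=\Z\times M$, and identify $M$ with $\{0\}\times M$. Extend $\rho$ to $N$ by $\rho(n,x)=(-n,\rho x)$. For $\xi<\theta$, put $N_\xi=M$ if $\xi$ is a nonzero limit ordinal, and $N_\xi=N$ otherwise. Order $N_\xi\cup\jumps(N_\xi)$ by placing each jump $\langle a,b\rangle$ between $a$ and $b$.

A \emph{node} is a sequence $s$ of length $\al<\theta$ with $s(\xi)\in\jumps(N_\xi)$ for all $\xi<\al$. Put
\[
H=\{s\cat x: s\text{ is a node of length }\al<\theta,\ x\in N_\al\}.
\]
No member of $H$ is a proper initial segment of another. Give $H$ the lexicographic order and the order topology. We regard $N$ as the set of members of length $1$. Acting in each coordinate, $\rho$ gives an order reversing involution of $H$.

Let $H_s$ be the convex set of members of $H$ that extend the node $s$. If $s$ has successor length $\al$, then $N_{\al+\xi}=N_\xi$ for all $\xi<\theta$, and so $H_s\cong H$. For an ordered set $L$, let $L[H]$ be obtained by inserting a copy of $H$ into every jump of $L$. Then $H_s\cong N_\al[H]$ for every node $s$ of length $\al$.

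\begin{proposition}\label{p:H}
\begin{enumerate}
\item $H$ is self-similar and has cofinality and coinitiality $\om$.
\item The type of $s\cat x$ in $H$ is obtained from the type of $x$ in $N_\al$ by replacing $1$ with $\om$, where $\al$ is the length of $s$.
\item The inclusion $N\to H$ is a topological embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $N$ is unbounded in $H$ in both directions, which gives the second assertion. Let $z<w$ first differ at $\xi$. If $z(\xi)$ and $w(\xi)$ are points of $N_\xi$, then a jump lies between them, and this gives a convex copy of $H$ in $(z,w)$. If $z(\xi)$ is a jump, then $H_{z|(\xi+1)}\cong N[H]$ lies below $w$ and contains convex copies of $H$ above $z$. The case where $w(\xi)$ is a jump is symmetric.

(2) Let $z=s\cat x$; by symmetry we consider only the left side. If $l(x)$ is infinite, the points $s\cat y$ with $y<x$ are cofinal below $z$. If $x$ has an immediate predecessor, a copy of $H$ lies immediately below $z$, so $l(z)=\om$. Otherwise $\al$ is a countable limit ordinal and $x=\min M$. Write $s(\xi)=\langle a_\xi,b_\xi\rangle$. The points $(s|\xi)\cat a_\xi$ for $\xi<\al$ increase strictly and are cofinal below $z$. Again $l(z)=\om$.

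(3) The traces on $N$ of the open rays of $H$ are exactly the open rays of $N$.
\end{proof}

By Propositions \ref{p:absorb} and \ref{p:H},
\begin{equation}\label{e:omega}
(c,d)\cong H\quad\text{whenever }c<d\text{ in }H\text{ and }r(c)=l(d)=\om.
\end{equation}
For the sides of cofinality $\om_1$ we need a different argument. Let $W$ be the ordered set obtained from $\mathbf 2^{\om_1}$ as follows. Insert a copy of $H$ into each jump, and replace each sequence that is not eventually constant by $1+H+1$.

\begin{proposition}\label{p:W}
Suppose that $M$ satisfies {\rm(II)}. If $a<b$ in $M$ and $r(a,M)=l(b,M)=\om_1$, then $[a,b][H]\cong W$.
\end{proposition}

\begin{proof}
Call intervals of $M$ as in the statement \emph{good}. For each $x\in M$ fix a strictly monotone sequence $(x^\xi)_{\xi<\om_1}$ converging to $x$. We define good intervals $I_t=[a_t,b_t]$ for all binary sequences $t$ of countable length, starting with $I_\es=[a,b]$.

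Given $I_t$, choose a jump $\langle u,v\rangle$ in it, and put $I_{t\cat0}=[a_t,u]$ and $I_{t\cat1}=[v,b_t]$. By (II) we have $l(u)=r(v)=\om_1$, so both intervals are good. If $t$ has length $\xi+1$, we choose the jump so that $v\le a_t^\xi$ when $t(\xi)=0$, and $u\ge b_t^\xi$ when $t(\xi)=1$.

If $t$ has countable limit length, let $I_t$ be the intersection of the preceding intervals. Either their left endpoints are eventually equal to $a_t$, or $l(a_t)=\om$. In both cases $r(a_t)=\om_1$, by (II). Similarly $l(b_t)=\om_1$. No point has both properties, so $a_t<b_t$ and $I_t$ is good.

For $y\in\mathbf 2^{\om_1}$ put $I_y=\bigcap_{\xi<\om_1}I_{y|\xi}=[a_y,b_y]$. These intervals are nonempty, and $[a,b]$ is their ordered sum over $\mathbf 2^{\om_1}$. Hence the jumps of $[a,b]$ that do not lie inside a single $I_y$ correspond exactly to the jumps of $\mathbf 2^{\om_1}$.

If $y$ is eventually $0$, then for all large $\xi$ we have $a_{y|\xi}=a_y$ and $I_{y|(\xi+2)}\subset[a_y,a_y^\xi]$. So $I_y$ is a single point. The same holds if $y$ is eventually $1$.

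If $y$ is not eventually constant, then $l(a_y)=r(b_y)=\om_1$. By (II), $a_y<b_y$ and $r(a_y),l(b_y)\le\om$. The set $I_y[H]$ is a copy of the interval of $H$ with endpoints $a_y,b_y$. So $I_y[H]\cong1+H+1$, by Proposition \ref{p:H}(2) and \eqref{e:omega}. Together these facts give $[a,b][H]\cong W$.
\end{proof}

\begin{proposition}\label{p:hom}
Let $P\subset H$ be a nonempty convex set without endpoints such that $\rho(P)=P$. Then $P$ is $\pm$-order-homogeneous. In case {\rm(I)} it is order-homogeneous.
\end{proposition}

\begin{proof}
In case (I), all points of $H$ have type $(\om,\om)$. In case (II), all points have type $(\om,\om_1)$ or $(\om_1,\om)$, and $\rho$ interchanges these two types. So it suffices to move $z\in P$ to any $w\in P$ of the same type by an increasing bijection of $P$.

Every convex copy of $H$ contains points with $r=\om$ and points with $l=\om$. Choose $c,d\in P$ with $c<z,w<d$ and $r(c)=l(d)=\om$. If $l(z)=\om$, then $(c,z]\cong H+1$ by \eqref{e:omega}.

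Suppose that $l(z)=\om_1$, and write $z=s\cat x$. In the copy of $M$ containing $x$, choose a jump $\langle u,v\rangle$ with $v<x$ and $c<s\cat u$. Then $r(v)=l(x)=\om_1$. By \eqref{e:omega} and Proposition \ref{p:W},
\[
(c,z]=(c,s\cat v)+[s\cat v,z]\cong H+W.
\]

In both cases the result depends only on $l(z)$, so $(c,z]\cong(c,w]$. Applying $\rho$, we likewise get $[z,d)\cong[w,d)$. Combine these two isomorphisms with the identity outside $(c,d)$.
\end{proof}

\begin{theorem}\label{t:ext}
Every suitable LOTS $M$ embeds in a $\sigma$-compact $\pm$-order-homogeneous LOTS and in a countably compact $\pm$-order-homogeneous LOTS.
\end{theorem}

\begin{proof}
\emph{The $\sigma$-compact extension.} Take $\theta=\om$. By Propositions \ref{p:H} and \ref{p:hom}, it remains to show that $H$ is $\sigma$-compact. Put $M_n=\{-n,\dots,n\}\times M$, and define
\[
Y_{n,0}=M_n,\qquad Y_{n,k+1}=M_n\cup\{j\cat z: j\in\jumps(M_n),\ z\in Y_{n,k}\}.
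\]
These countably many sets cover $H$. We show by induction on $k$ that they are compact.

Cover $Y_{n,k+1}$ by convex open subsets of $H$, and choose finitely many of them covering $M_n$. Let $\langle a,b\rangle$ be a jump of $M_n$. Either one chosen set contains both $a$ and $b$, or $a$ is the greatest point of $M_n$ in some chosen set. The latter happens for only finitely many jumps. So the part of $Y_{n,k+1}$ left uncovered lies in finitely many copies of the compact set $Y_{n,k}$.

\emph{The countably compact extension.} Take $\theta=\om_1$. We first show that every bounded strictly increasing sequence $(z_n)_{n<\om}$ in $H$ has a supremum.

The nodes $t$ such that $H_t$ contains a tail of the sequence form a chain. Their lengths are bounded by the supremum of the lengths of the $z_n$. Let $s$ be their union, a node of some length $\al<\om_1$.

Suppose that $H_s$ contains no tail. Then $\al$ is a nonzero limit ordinal, and $H_{s|\xi}$ contains a tail for every $\xi<\al$. A point above $H_s$ is above some $H_{s|\xi}$, so no $z_n$ is above $H_s$. Hence all $z_n$ are below $H_s$. A point below $H_s$ is below some $H_{s|\xi}$, and hence below some $z_n$. So the supremum is $\min H_s=s\cat\min M$.

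Suppose that $H_s$ contains a tail. Along this tail the entries $z_n(\al)$ are nondecreasing. By the maximality of $s$, they are not eventually constant. If they are bounded, their supremum is a point $x\in N_\al$, because the closed intervals of $N_\al$ are compact. Then $\sup z_n=s\cat x$.

If the entries are unbounded, then $N_\al=N$ and the sequence is cofinal in $H_s$. Since the sequence is bounded in $H$, we have $\al\ne0$. So $s=t\cat\langle a,b\rangle$ for some node $t$ and some jump $\langle a,b\rangle$, and $\sup z_n=t\cat b$.

Applying $\rho$, we conclude that every bounded strictly monotone $\om$-sequence in $H$ converges.

Now choose a sequence $\beta$ of jumps $\beta(\xi)=\langle a_\xi,b_\xi\rangle\in\jumps(N_\xi)$, for $\xi<\om_1$, with $b_0<\min M$. Using lexicographic comparison, put
\[
P=\{z\in H:\beta<z<\rho\beta\}.
\]
This set is convex and $\rho$-invariant, and it contains $M$. The points $(\beta|\xi)\cat b_\xi$ decrease strictly and are coinitial in $P$. So $P$ has coinitiality $\om_1$, and by symmetry cofinality $\om_1$.

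Every infinite subset of $P$ contains a strictly monotone $\om$-sequence. That sequence is bounded in $P$, and hence converges in $P$. Thus $P$ is countably compact. It is $\pm$-order-homogeneous by Proposition \ref{p:hom}.
\end{proof}

\section{Compact subsets of power homogeneous GO spaces}\label{s:main}

\begin{theorem}\label{t:main}
For a nonempty compact space $K$, the following conditions are equivalent:
\begin{enumerate}
\item $K$ embeds in a power homogeneous GO space;
\item $K$ embeds in a $\sigma$-compact $\pm$-order-homogeneous LOTS;
\item $K$ embeds in a countably compact $\pm$-order-homogeneous LOTS;
\item $K$ has a compatible order, and for some (equivalently, every) such order one of the following holds:
\begin{enumerate}
\item[(A)] $K$ is first countable and embeds in each of its nondegenerate subcontinua;
\item[(B)] $\chi(K)=\om_1$, no point has type $(\om_1,\om_1)$, and the set of points of type $(\om,\om)$ is scattered and $\sigma$-discrete.
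\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (2) and (3) clearly implies (1).

(1) $\Rightarrow$ (4), for every order. Let $K$ be a subspace of a power homogeneous GO space. The inherited order $\prec$ is compatible. If $K$ is first countable, then (A) holds by Theorem \ref{t:conn}(3).

Otherwise, Theorem \ref{t:bound} shows that $\chi(K)=\om_1$ and that no point of $K$ has $\prec$-type $(\om,\om)$ or $(\om_1,\om_1)$. By Propositions \ref{p:omega1} and \ref{p:nec}, (B) holds for every compatible order.

(4), for some order, $\Rightarrow$ (2) and (3). Assume (A). If $K$ has a nondegenerate subcontinuum $I$, then $K$ embeds in $I$, and $I$ satisfies the hypotheses of Proposition \ref{p:cont}. If not, then $K$ is zero-dimensional, and we apply Proposition \ref{p:suitable} and Theorem \ref{t:ext}.

Assume (B), and suppose that $K$ has a nondegenerate subcontinuum. Since $A(K,<)$ is scattered, some nonempty open interval of this continuum misses $A(K,<)$. By Proposition \ref{p:wob}, that interval contains a point of type $(\ka,\ka)$ with $\ka>\om$, contrary to (B). So $K$ is zero-dimensional.

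By Proposition \ref{p:suf}, there is a compatible order on $K$ with no points of type $(\om,\om)$ or $(\om_1,\om_1)$. Now apply Proposition \ref{p:suitable} and Theorem \ref{t:ext}.
\end{proof}

In case (A) the extensions we constructed are order-homogeneous. Compact subspaces of an order-homogeneous LOTS are first countable \cite[Theorem 4.7]{LR}. This gives the following corollary.

\begin{cor}
A nonempty compact LOTS embeds in an order-homogeneous LOTS if and only if it satisfies {\rm(A)}.
\end{cor}

\section{Monotonically normal spaces}\label{s:mn}

A space $Y$ is \emph{monotonically normal} if one can assign to each point $y$ and each open $U\ni y$ an open set $\mu(y,U)$, with $y\in\mu(y,U)\subset U$, so that
\[
y\notin U'\text{ and }y'\notin U\quad\Longrightarrow\quad\mu(y,U)\cap\mu(y',U')=\es.
\]
All GO spaces have this property. Uspenskii \cite{Usp} showed that every nonempty space is a retract of a homogeneous space. The next construction does this while preserving monotone normality.

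\begin{theorem}\label{t:mn}
Every nonempty monotonically normal space $Y$ is a retract of a monotonically normal space $G$ that is a group with continuous right translations. In particular, $G$ is homogeneous.
\end{theorem}

\begin{proof}
Fix $e\in Y$. Let $G\supset Y$ be the free group on $Y\setminus\{e\}$, with identity $e$. Form a graph whose vertices are the elements of $G$ and new symbols $[g]$ for $g\in G$, by joining $[g]$ to $yg$ for every $y\in Y$. Contracting the edges between $[g]$ and $g$ gives the Cayley graph of $G$. So our graph is a tree.

Define $r_g:G\to Y$ by letting $r_g(x)=y$ if the path from $[g]$ to $x$ begins with the edge to $yg$. Give $G$ the weakest topology in which all $r_g$ are continuous. Two distinct points are separated by $r_g$ for any $[g]$ on the path between them, so $G$ is Hausdorff. Since $r_{gk}(xk)=r_g(x)$, right translations are homeomorphisms.

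On $Y$, the map $r_e$ is the identity and every other $r_g$ is constant. Hence $Y$ is a subspace of $G$, and $r_e$ is a retraction onto it.

Suppose that $[g]$ is not adjacent to $x\in G$, and that the path from $x$ to $[g]$ begins $x,[k],yk$. Then $r_g$ is constant on the neighbourhood $r_k^{-1}(Y\setminus\{y\})$ of $x$. Consequently, for each open $O\ni x$ we can fix a finite $F\subset G$ and open sets $U_g\subset Y$ such that $[g]$ is adjacent to $x$ for all $g\in F$, and
\[
x\in\bigcap_{g\in F}r_g^{-1}(U_g)\subset O.
\]
Put
\[
\nu(x,O)=\bigcap_{g\in F}r_g^{-1}\bigl(\mu(r_g(x),U_g)\bigr).
\]

Let $x\in O\setminus O'$ and $x'\in O'\setminus O$, and use primes for the data chosen for $(x',O')$. Let the path from $x$ to $x'$ begin $x,[g]$ and end $[g'],x'$. For every $[k]\ne[g]$ adjacent to $x$ we have $r_k(x')=r_k(x)$. Since $x'\notin O$, it follows that $g\in F$ and $r_g(x')\notin U_g$. Likewise $g'\in F'$ and $r_{g'}(x)\notin U'_{g'}$.

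If $g=g'$, then $\nu(x,O)$ and $\nu(x',O')$ are disjoint by the defining property of $\mu$.

If $g\ne g'$, a common point $w$ would satisfy $r_g(w)\ne r_g(x')$ and $r_{g'}(w)\ne r_{g'}(x)$. Then $[g]$ would lie on the path from $w$ to $[g']$, and $[g']$ would lie on the path from $w$ to $[g]$. This is impossible in a tree. So $\nu$ witnesses the monotone normality of $G$.
\end{proof}

\section{Examples and questions}\label{s:ex}

\begin{example}
The space $\sS$ satisfies (B), so it embeds in a countably compact homogeneous LOTS. All its points have character $\om_1$. Thus the first part of \cite[Question 1]{LR} has a positive answer, and the second part has a negative answer.
\end{example}

\begin{example}
Each of the following compact LOTS satisfies $\chi(K)\le\om_1$ and $|K|\le2^{\om_1}$, but embeds in no power homogeneous GO space.
\begin{enumerate}
\item The ordered sum of $\om_1+1$ and the Cantor set. Its points of type $(\om,\om)$ do not form a scattered set.
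\item The scattered space $\bigl(\om_1\times\rev(\om+1)\bigr)+1$. Its points of type $(\om,\om)$ form a copy of the set of countable limit ordinals. This set is not $\sigma$-discrete, since discrete subsets of $\om_1$ are nonstationary.
\item The lexicographic square $[0,1]\times[0,1]$. It is first countable, but it does not embed in its metrizable subcontinuum $\{0\}\times[0,1]$.
\end{enumerate}
\end{example}

\begin{example}
By Theorem \ref{t:mn}, for every regular cardinal $\ka$ the compact space $\ka+1$, which has tightness $\ka$, embeds in a homogeneous monotonically normal space. So no cardinal can replace $\om_1$ in \cite[Question 5]{LR}.
\end{example}

We have not settled the following two questions. The first extends \cite[Questions 2 and 3]{LR}.

\begin{question}
Does every compact space satisfying the conditions of Theorem \ref{t:main} embed in a LOTS that is a group with continuous right translations?
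\end{question}

\begin{question}
Does every power homogeneous GO space embed in a homogeneous GO space?
\end{question}

\begin{thebibliography}{99}

\bibitem{Arh85} A.~V. Arhangel'skii, Cell structures and homogeneity, Mat. Zametki 37 (1985), 580--586.

\bibitem{Arh05} A.~V. Arhangel'skii, Homogeneity of powers of spaces and the character, Proc. Amer. Math. Soc. 133 (2005), 2165--2172.

\bibitem{Bell} M.~G. Bell, Nonhomogeneity of powers of cor images, Rocky Mountain J. Math. 22 (1992).

\bibitem{DowPearl} A. Dow, E. Pearl, Homogeneity in powers of zero-dimensional first-countable spaces, Proc. Amer. Math. Soc. 125 (1997), 2503--2510.

\bibitem{Ishiu} T. Ishiu, Finite products of connected nowhere separable linearly ordered spaces, Topology Appl. (2021).

\bibitem{Keller} O.-H. Keller, Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum, Math. Ann. 105 (1931), 748--758.

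\bibitem{LR} A. Lipin, E. Reznichenko, Homogeneous linearly ordered spaces, arXiv:2609.15499 (2026).

\bibitem{Rosenstein} J.~G. Rosenstein, Linear Orderings, Academic Press, New York, 1982.

\bibitem{Treybig} L.~B. Treybig, Concerning homogeneity in totally ordered, connected topological space, Pacific J. Math. 13 (1963), 1417--1421.

\bibitem{Usp} V.~V. Uspenskii, For any $X$, the product $X\times Y$ is homogeneous for some $Y$, Proc. Amer. Math. Soc. 87 (1983), 187--188.

\end{thebibliography}

\end{document}
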